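\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bT}{\bar{T}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
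\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Relative $p$-parity without Iwasawa theory]{Relative $p$-parity for Panchishkin Galois representations without Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$, consider symplectic self-dual $p$-adic representations of $G_\Q$ that are de Rham, pure and Panchishkin at $p$. Garai, Jha and Shekhar proved the relative $p$-parity conjecture for two such representations which are congruent compatibly with their filtrations, assuming that a Selmer group over the cyclotomic $\Z_p$-extension is cotorsion with $\mu=0$. We give a short proof that stays over $\Q$ and needs neither of these two assumptions. It expresses the root number times the Selmer sign in terms of the filtered residual representation. The main step is a skew-symmetric pairing that determines, modulo $2$, the relative position of the residual Bloch--Kato and strict conditions at $p$. The same construction shows that the compatibility of the filtrations can also be dropped.
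\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The $p$-parity conjecture and its relative form}
Throughout, $p$ is an odd prime and $\FF/\Q_p$ is a finite extension, with ring of integers $\OO$, uniformizer $\pi$ and residue field $\ff$. Let $V$ be an $\FF$-linear representation of $G_\Q$, ramified at finitely many primes and de Rham at $p$. Suppose that it has a stable lattice $T$ with a perfect, alternating, equivariant pairing
\[
\langle\ ,\ \rangle:T\times T\lra\OO(1).
\]
Put $A=V/T$ and $\bT=T/\pi T\cong A[\pi]$. Write $W(V)=\pm1$ for the global root number and
\[
r(V)=\rk_\OO S_\BK(A/\Q)^\vee=\dim_\FF S_\BK(V/\Q)
\]
for the Bloch--Kato Selmer rank. For representations without nonzero $G_\Q$-invariants, the Bloch--Kato conjecture and the expected functional equation predict the following.

\begin{conjecture}\label{conj}\leavevmode
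\begin{enumerate}
\item[(a)] \textup{($p$-parity)} $W(V)=(-1)^{r(V)}$.
\item[(b)] \textup{(Relative $p$-parity)} $W(V_1)/W(V_2)=(-1)^{r(V_1)-r(V_2)}$ for any two such representations.
\end{enumerate}
\end{conjecture}

\subsection{Previous works}
Part (a) is known for elliptic curves over $\Q$; the last cases were settled in \cite{DD}. Nekov\'a\v r \cite{Ne1} proved (b) for members of a family of Panchishkin representations over an irreducible base, and Pottharst--Xiao \cite{PX} extended this to finite slope families.

For representations that are only congruent modulo $\pi$, Mazur and Rubin \cite{MR} wrote the difference of the Selmer ranks, modulo $2$, as a sum of \emph{arithmetic local constants}. Nekov\'a\v r matched these with local root numbers at all $\ell\ne p$ \cite{Ne2}, and at $p$ in certain potentially Barsotti--Tate cases \cite{Ne3}. Burungale--Kobayashi--Nakamura--Ota \cite{BKNO} treated the prime $p$ in rank two.

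Another approach, used by Greenberg \cite{Gr2} for Artin twists of elliptic curves, passes through the cyclotomic $\Z_p$-extension $\Q_\infty$. In this way Garai, Jha and Shekhar \cite[Theorem 1.4]{GJS} proved (b) for congruent pure Panchishkin representations of any rank, under two hypotheses:
\begin{enumerate}
\item $S_\BK(A_1/\Q_\infty)^\vee$ is torsion over the Iwasawa algebra, with $\mu$-invariant zero;
\item the isomorphism $\bT_1\cong\bT_2$ respects the Panchishkin filtrations.
\end{enumerate}

\subsection{Aim of the article}
Our purpose is to give a simpler proof of \cite[Theorem 1.4]{GJS}. The proof makes no use of hypothesis (1). A separate short argument then removes hypothesis (2).

\subsection{Main results}
We say that $V$, with its lattice $T$ as above, satisfies (Pan) if $V|_{G_{\Q_p}}$ is pure of weight $-1$ and has a Panchishkin filtration $0\to V^+\to V\to V^-\to0$ (see \S\ref{ss:pan}). These are the standing assumptions of \cite{GJS}; we need purity only at $p$. Put $T^+=T\cap V^+$, $T^-=T/T^+$, $A^\pm=V^\pm/T^\pm$ and $\bT^\pm=T^\pm/\pi T^\pm\cong A^\pm[\pi]$.

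Fix a finite set of primes $\Sigma$ containing $p$ and all primes ramified in the representations considered. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. For a $G_{\Q_p}$-stable subspace $X\subset\bT$, let $S_\str(\bT,X)$ consist of the classes in $H^1(G_\Sigma,\bT)$ that are unramified at every $\ell\neq p$ and vanish in $H^1(\Q_p,\bT/X)$. Writing $h^i$ for the dimension of $H^i$, define
\begin{equation}\label{eq:kappa}
\kappa(\bT,X)=(-1)^{\dim S_\str(\bT,X)+h^0(\Q,\bT)+h^0(\Q_p,\bT/X)}\cdot(\det X)(-1)\cdot\prod_{\ell\in\Sigma\setminus\{p\}}\varepsilon_\ell(\bT)\ \in\ \bar\ff^\times.
\end{equation}
Here $\det X$ is viewed as a character of $\Q_p^\times$ by class field theory, and $\varepsilon_\ell(\bT)$ is Deligne's local constant in characteristic $p$ (see \S\ref{ss:root}). The pairing on $\bT$ plays no part in this definition. Since $p$ is odd, we may regard signs as elements of $\bar\ff^\times$.

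\begin{theorem}\label{thm:formula}
If $V$ satisfies \textup{(Pan)}, then $W(V)\,(-1)^{r(V)}=\kappa(\bT,\bT^+)$.
\end{theorem}

An immediate consequence is \cite[Theorem 1.4]{GJS} without hypothesis (1).

\begin{theorem}\label{thm:main}
Let $V_1$ and $V_2$ satisfy \textup{(Pan)}. Suppose that some $G_\Q$-isomorphism $A_1[\pi]\cong A_2[\pi]$, symplectic or not, induces $A_1^-[\pi]\cong A_2^-[\pi]$. Then
\[
\frac{W(V_1)}{W(V_2)}=(-1)^{r(V_1)-r(V_2)}.
\]
\end{theorem}

The following complement is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:strong}
The conclusion of Theorem \ref{thm:main} holds for all $V_1,V_2$ satisfying \textup{(Pan)} such that $A_1[\pi]$ and $A_2[\pi]$ are isomorphic $\ff[G_\Q]$-modules.
\end{theorem}

\subsection{Proof ideas and comparison with earlier work}
We compare $V$ with its own reduction, and never $V_1$ directly with $V_2$. This is why the congruence need not be symplectic. Each $H^1(\Q_\ell,\bT)$ contains two Lagrangian subspaces: the reduction $\fF_\ell$ of the Bloch--Kato condition, and the strict condition $\fS_\ell$, which depends only on $(\bT,\bT^+)$. Put $d_\ell=\dim\fF_\ell/(\fF_\ell\cap\fS_\ell)$. We show that $W(V)$ and $(-1)^{r(V)}$ both equal $(-1)^{\sum d_\ell}$ up to factors determined by $(\bT,\bT^+)$. For $r(V)$ this is the method of Mazur--Rubin \cite{MR}, and for the root numbers at $\ell\ne p$ it is due to Nekov\'a\v r \cite{Ne2}. We include proofs of both.

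The new step is the congruence
\[
d_p\equiv h^0(\Q_p,\bT^-)-h^0(\Q_p,V^-)\pmod 2 .
\]
The number $d_p$ is governed by the kernel of $H^1(\Q_p,T^-)_\tor\to H^2(\Q_p,T^+)$. This kernel also occurs in \cite[\S3.1]{GJS}, where it is bounded along the cyclotomic tower. We observe that it is the radical of a skew-symmetric form on $H^1(\Q_p,T^-)_\tor$, a local analogue of the Cassels--Tate pairing. The congruence then follows from one lemma of linear algebra, which also handles the primes $\ell\neq p$ and the Tate--Shafarevich group.

Like \cite{GJS}, we quote local and global duality, Flach's pairing, Deligne's congruence for local constants, and Nekov\'a\v r's formulas for a single Panchishkin representation in characteristic zero. They are stated in \S\ref{s:prelim}. We do not need Sen theory, the slope arguments and the Coates--Greenberg type theorem of \cite[\S3]{GJS}, the Greenberg--Vatsal comparison of $\lambda$-invariants in \cite[\S5]{GJS}, or the descent from $\Q_\infty$ to $\Q$ in \cite[\S6]{GJS}. No result of that paper is used.

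\subsection{Application to the $p$-parity conjecture}
As in \cite{Ne2,GJS}, a relative result carries known cases of Conjecture \ref{conj}(a) along congruences. There is now no $\mu$-invariant to compute. Here is an example in arbitrary rank.

\begin{corollary}\label{cor}
Let $V$ satisfy \textup{(Pan)}. Suppose that $\bT\cong\bigoplus_{i}E_i[p]\otimes_{\mathbb F_p}\ff$ for some elliptic curves $E_i/\Q$ with good ordinary reduction at $p$. Then $W(V)=(-1)^{r(V)}$.
\end{corollary}

\noindent\textbf{Structure of the article:} After the preliminaries of \S\ref{s:prelim}, we compute the parity of $d_p$ in \S\ref{s:p}. Root numbers are treated in \S\ref{s:root} and Selmer ranks in \S\ref{s:selmer}. The three theorems are proved in \S\ref{s:rel}, and \S\ref{s:app} contains the proof of Corollary \ref{cor} and a numerical example.

\section{Preliminaries}\label{s:prelim}

From now on $V$ satisfies (Pan). Cohomology is continuous. When a prime $\ell$ has been fixed, $H^i(M)$ and $h^i(M)$ refer to the group $G_{\Q_\ell}$. We write $I_\ell$ for the inertia group and $F$ for the \emph{geometric} Frobenius.

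\subsection{Panchishkin representations}\label{ss:pan}
A Panchishkin filtration is an exact sequence $0\to V^+\to V\to V^-\to0$ of representations of $G_{\Q_p}$ with $\mathrm{Fil}^0D_\dR(V^+)=0$ and $\mathrm{Fil}^0D_\dR(V^-)=D_\dR(V^-)$. Purity at $p$ refers to the Weil--Deligne representation with its monodromy filtration \cite[\S1.4]{Ne1}. It implies $H^0(\Q_p,V)=0$, so $H^0(\Q,A)$ is finite.

The Bloch--Kato subspace $H^1_f(\Q_\ell,V)\subset H^1(\Q_\ell,V)$ is the kernel of the map to $H^1(I_\ell,V)$ if $\ell\neq p$, and to $H^1(\Q_p,V\otimes_{\Q_p}B_{\mathrm{crys}})$ if $\ell=p$. Let $H^1_f(\Q_\ell,T)$ be its preimage and $H^1_f(\Q_\ell,A)$ its image. The latter groups, for $\ell\in\Sigma$, are the local conditions defining $S_\BK(A/\Q)\subset H^1(G_\Sigma,A)$.

By \cite[Propositions 3.3.2 and 3.3.3]{Ne1}, the subspace $V^+$ is its own orthogonal complement in $V$, and
\begin{equation}\label{eq:H1f}
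H^1_f(\Q_p,V)=\Ker\bigl(H^1(\Q_p,V)\to H^1(\Q_p,V^-)\bigr);
\end{equation}
for \eqref{eq:H1f} see also \cite[Lemma 2.3.2]{PX}.

\subsection{Local root numbers}\label{ss:root}
We have $W(V)=W_\infty(V)\prod_{\ell\in\Sigma}W_\ell(V)$. Here $W_\ell(V)=\pm1$ is the $\varepsilon$-factor of the Weil--Deligne representation at $\ell$, for an additive character with kernel $\Z_\ell$ and the Haar measure giving $\Z_\ell$ volume $1$. With $d^-(V)=\sum_{i<0}i\dim_\FF\mathrm{gr}^iD_\dR(V)$, the Archimedean factor is $W_\infty(V)=(-1)^{d^-(V)}$; see \cite[\S4.1.3 and Erratum]{Ne1}. By \cite[Proposition 3.3.3(4)]{Ne1},
\begin{equation}\label{eq:Wp}
W_p(V)=(-1)^{h^0(\Q_p,V^-)}\,(-1)^{d^-(V)}\,(\det V^+)(-1).
\end{equation}

Let $\ell\neq p$. Deligne \cite[(5.1) and Theorem 6.5]{De} shows that $\varepsilon_0(V)=W_\ell(V)\det(-F\,|\,V^{I_\ell})$ is a unit whose reduction $\varepsilon_0(\bT)\in\bar\ff^\times$ depends only on the $\ff[G_{\Q_\ell}]$-module $\bT$. We put
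\begin{equation}\label{eq:eps}
\varepsilon_\ell(\bT)=\varepsilon_0(\bT)\det(-F\,|\,\bT^{I_\ell})^{-1}.
\end{equation}

\subsection{Torsion in local cohomology}
Let $G$ be $G_{\Q_p}$, or $I_\ell$ with $\ell\ne p$. Let $L$ be a free $\OO$-module of finite rank with a continuous $G$-action, and put $\bar L=L/\pi L$. The torsion submodule $B$ of the finitely generated module $H^1(G,L)$ is a direct summand. It is the kernel of the map to $H^1(G,L\otimes\FF)$. Hence the connecting map sends $(L\otimes\FF/\OO)^G$ onto $B$, and its kernel is the maximal divisible submodule. Multiplication by $\pi$ on $L$ gives an injection and an exact sequence
\begin{equation}\label{eq:tors}
B/\pi B\hookrightarrow H^1(G,\bar L),\qquad 0\to L^G/\pi L^G\to\bar L^G\to B[\pi]\to0 .
\end{equation}

\subsection{Duality and Lagrangian subspaces}\label{ss:dual}
We use local Tate duality and the local Euler characteristic formula freely \cite[I, \S2]{Mi}. Since $\langle\ ,\ \rangle$ is alternating, the cup product on $H^1(\Q_\ell,\bT)$ is a nondegenerate \emph{symmetric} form. A subspace is \emph{Lagrangian} if it is its own orthogonal complement. For Lagrangian subspaces of a nondegenerate symmetric space over $\ff$, put $d(\fX,\fY)=\dim\fX/(\fX\cap\fY)$. The classical division of these subspaces into two families says that
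\begin{equation}\label{eq:three}
d(\fX,\fY)\equiv d(\fZ,\fX)+d(\fZ,\fY)\pmod2;
\end{equation}
see \cite[Corollary 2.5]{KMR} or \cite[Proposition 2.9]{Ne2}. We also need three standard duality theorems.
\begin{itemize}
\item[(BK)] $H^1_f(\Q_\ell,T)$ and $H^1_f(\Q_\ell,A)$ are exact annihilators of each other \cite[Proposition 3.8]{BK}.
\item[(PT)] The image of $H^1(G_\Sigma,\bT)$ in $\bigoplus_{\ell\in\Sigma}H^1(\Q_\ell,\bT)$ is Lagrangian \cite[Theorem I.4.10]{Mi}.
\item[(Fl)] The finite module $S_\BK(A/\Q)/S_\BK(A/\Q)_{\mathrm{div}}$ carries a perfect skew-symmetric $\OO$-bilinear pairing into $\FF/\OO$ \cite{Fl}. (Flach's pairing has values in $\Q_p/\Z_p$. It is $\OO$-balanced by functoriality, which gives this version.)
\end{itemize}

For $\ell\in\Sigma$, define two subspaces of $H^1(\Q_\ell,\bT)$:
\[
\fF_\ell=\im\bigl(H^1_f(T)\to H^1(\bT)\bigr),\qquad
\fS_\ell=\begin{cases}\Ker\bigl(H^1(\bT)\to H^1(I_\ell,\bT)\bigr)&\text{if }\ell\ne p,\\
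\Ker\bigl(H^1(\bT)\to H^1(\bT^-)\bigr)&\text{if }\ell=p.\end{cases}
\]

\begin{lemma}\label{lem:lag}
Let $j:\bT\to A$ be division by $\pi$. Then $\fF_\ell=j^{-1}(H^1_f(A))$, and both $\fF_\ell$ and $\fS_\ell$ are Lagrangian.
\end{lemma}

\begin{proof}
The maps $t\mapsto(\pi^{-1}t,\bar t)$ and $(v,x)\mapsto v-j(x)$ form an exact sequence $0\to T\to V\oplus\bT\to A\to0$. Its exactness on $H^1$ gives the first assertion. The map $j$ is dual to $T\to\bT$, so (BK) gives $\fF_\ell^\perp=j^{-1}(H^1_f(A))=\fF_\ell$.

The map $\bT\to\bT^-$ is dual to $\bT^+\to\bT$, so $\fS_p^\perp$ is the image of $H^1(\bT^+)$, which is $\fS_p$. For $\ell\ne p$, the space $\fS_\ell=H^1(\hat\Z,\bT^{I_\ell})$ is isotropic because $\hat\Z$ has cohomological dimension one. Its dimension is $h^0(\bT)=\frac12h^1(\bT)$.
\end{proof}

We write $d_\ell=d(\fF_\ell,\fS_\ell)$.

\section{The Bloch--Kato and strict conditions at $p$}\label{s:p}

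\subsection{Two lemmas on pairings}
The first lemma is a variant of \cite[Corollary 1.5]{Ne2}. For $f=1$ it amounts to the fact that a nondegenerate alternating form has even rank.

\begin{lemma}\label{lem:det}
Let $B$ be a finite $\OO$-module with an automorphism $f$ and an $\OO$-bilinear form $[\ ,\ ]:B\times B\to\FF/\OO$ such that $[y,x]=-[fx,y]$. Suppose that $f$ is the identity on $R=\{x:[x,B]=0\}$, and let $\bar R$ be the image of $R$ in $B/\pi B$. Then
\[
\det(-f\,|\,B/\pi B)=(-1)^{\dim\bar R}.
\]
In particular, $\dim\bar R\equiv\dim B[\pi]\pmod 2$ for any skew-symmetric form on $B$.
\end{lemma}

\begin{proof}
The right kernel of the form is $f^{-1}R=R$, so the form is perfect on $C=B/R$. In view of the exact sequence $0\to\bar R\to B/\pi B\to C/\pi C\to0$, we must show that $\det(-f\,|\,C/\pi C)=1$.

Filter $C/\pi C$ by the images of the $C[\pi^n]$. On $C[\pi^n]$, the form $\pi^{n-1}[x,y]$ takes values in $\pi^{-1}\OO/\OO\cong\ff$. The annihilator of $C[\pi^n]$ in $C$, on either side, is $\pi^nC$. So $x$ lies in the left or right kernel of this form exactly when $\pi^{n-1}x\in\pi^nC$, that is, when $x\in C[\pi^{n-1}]+\pi C$. We therefore get a nondegenerate form on the $n$-th graded piece of $C/\pi C$. If $\Omega$ is its Gram matrix and $g$ is the matrix of $-f$ on that piece, then $\Omega^{t}=g^{t}\Omega$. Hence $\det g=1$.

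For the last assertion, take $f=1$ and note that $\dim B/\pi B=\dim B[\pi]$.
\end{proof}

In the rest of this section $\ell=p$. Let $M$ be $V$ or $\bT$. We regard its pairing as taking values in $(\FF/\OO)(1)$, by reduction modulo $\OO(1)$ or by division by $\pi$ respectively. Let $X,Y\subset M$ be $G_{\Q_p}$-stable $\OO$-submodules, each isotropic for this pairing. Put
\[
X'=X/(X\cap Y),\qquad Y'=Y/(X\cap Y),\qquad Q=M/(X+Y).
\]
The pairing on $X+Y$ factors through $(X+Y)/(X\cap Y)=X'\oplus Y'$. The exact sequences
\begin{equation}\label{eq:two}
0\to X'\to M/Y\to Q\to0,\qquad 0\to Y'\to M/X\to Q\to0
\end{equation}
have connecting maps $\alpha:H^0(Q)\to H^1(X')$ and $\beta:H^0(Q)\to H^1(Y')$. The next proof is a local counterpart of an argument of Howard \cite[Lemma 1.5.7]{Ho}; see also \cite[Proposition 1.3]{MR}.

\begin{lemma}\label{lem:skew}
The form $(a,b)\mapsto\alpha a\cup\beta b\in H^2((\FF/\OO)(1))=\FF/\OO$ on $H^0(Q)$ is skew-symmetric.
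\end{lemma}

\begin{proof}
Lift $a,b$ to $\tilde a,\tilde b\in M$. The cocycles $\sigma\mapsto\sigma\tilde a-\tilde a$ and $\sigma\mapsto\sigma\tilde b-\tilde b$ are coboundaries in $M$, so their cup product is zero in cohomology. They take values in $X+Y$, and their classes in $H^1(X'\oplus Y')$ are $(\alpha a,\beta a)$ and $(\alpha b,\beta b)$. Since $X'$ and $Y'$ are isotropic, and the cup product is symmetric in degree one,
\[
0=\alpha a\cup\beta b+\beta a\cup\alpha b=\alpha a\cup\beta b+\alpha b\cup\beta a.\qedhere
\]
\end{proof}

\subsection{The arithmetic local constant at $p$}

\begin{proposition}\label{prop:p}
We have $d_p\equiv h^0(\Q_p,\bT^-)-h^0(\Q_p,V^-)\pmod2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:skew} with $M=V$, $X=T$ and $Y=V^+$. The sequences \eqref{eq:two} become
\[
0\to T^-\to V^-\to A^-\to0,\qquad 0\to A^+\to A\to A^-\to0,
\]
and $\alpha$ has image $B=H^1(T^-)_\tor$. The formula
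\[
[\alpha a,\alpha b]=\alpha a\cup\beta b=-\alpha b\cup\beta a
\]
gives a well-defined skew-symmetric form on $B$. Its kernel $R$ consists of the elements of $B$ that annihilate $\im\beta=\Ker(H^1(A^+)\to H^1(A))$. The map $H^1(A^+)\to H^1(A)$ is Tate dual to $H^1(T)\to H^1(T^-)$, so
\[
R=B\cap\im\bigl(H^1(T)\to H^1(T^-)\bigr).
\]
By \eqref{eq:H1f}, $H^1_f(T)$ is the preimage of $B$ in $H^1(T)$. Thus $R$ is the image of $H^1_f(T)$ in $H^1(T^-)$.

By definition, $d_p$ is the dimension of the image of $H^1_f(T)$ in $H^1(\bT^-)$. The injection in \eqref{eq:tors} identifies this image with $\bar R$. Lemma \ref{lem:det} and the exact sequence in \eqref{eq:tors} now give
\[
d_p=\dim\bar R\equiv\dim B[\pi]=h^0(\bT^-)-h^0(V^-)\pmod 2.\qedhere
\]
\end{proof}

\section{Comparison of root numbers}\label{s:root}

\subsection{Root numbers at a prime $\ell\ne p$}
The following result, and the symmetric pairing in its proof, are due to Nekov\'a\v r \cite[\S2]{Ne2}. We deduce it from Lemma \ref{lem:det} by means of the form that Wall \cite{Wa} attaches to an isometry.

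\begin{proposition}\label{prop:l}
For $\ell\in\Sigma\setminus\{p\}$ we have $W_\ell(V)=(-1)^{d_\ell}\,\varepsilon_\ell(\bT)$.
\end{proposition}

\begin{proof}
Put $I=I_\ell$ and $B=H^1(I,T)_\tor$. By \eqref{eq:eps} and the exact sequence in \eqref{eq:tors},
\begin{equation}\label{eq:Wl}
W_\ell(V)=\varepsilon_\ell(\bT)\det(-F\,|\,B[\pi]).
\end{equation}

The group $I$ is an extension of $\Z_p(1)$ by a group of order prime to $p$. Hence $H^1(I,T)=T_I(-1)$, and the cup product
\[
H^1(I,T)\times A^I\lra H^1(I,(\FF/\OO)(1))=\Hom(\Z_p(1),(\FF/\OO)(1))=\FF/\OO
\]
is the perfect duality between coinvariants and invariants. It is $F$-invariant. The annihilator of $B$ is $(A^I)_{\mathrm{div}}$, which is the kernel of the surjective connecting map $\partial:A^I\to B$. So $(\partial a,\partial b)=\partial a\cup b$ is a perfect $F$-invariant pairing on $B$.

This pairing is symmetric. Indeed, lift $a,b$ to $\tilde a,\tilde b\in V$, and for $\sigma\in I$ write $\sigma\tilde a=\tilde a+s$ and $\sigma\tilde b=\tilde b+t$ with $s,t\in T$. Expanding $\langle\sigma\tilde a,\sigma\tilde b\rangle=\langle\tilde a,\tilde b\rangle$ gives $\langle s,\tilde b\rangle\equiv\langle t,\tilde a\rangle$ modulo $\OO(1)$. The two sides are the values of $\partial a\cup b$ and $\partial b\cup a$ at $\sigma$.

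Now put $[x,y]=(x,y-Fy)$. Then $[y,x]=(x,y)-(Fx,y)=-[Fx,y]$, and the left kernel is $R=B^{F=1}$. Restriction maps $H^1(\Q_\ell,T)$ onto $H^1(I,T)^{F=1}$, and $H^1_f(\Q_\ell,T)$ is the preimage of $B$. So $R$ is the image of $H^1_f(\Q_\ell,T)$. By definition, $d_\ell$ is the dimension of the image of $H^1_f(\Q_\ell,T)$ in $H^1(I,\bT)$, and this image is $\bar R$ by \eqref{eq:tors}. Lemma \ref{lem:det} gives $\det(-F\,|\,B/\pi B)=(-1)^{d_\ell}$. The determinant on the dual space $B[\pi]$ is the same sign, and \eqref{eq:Wl} finishes the proof.
\end{proof}

\subsection{The global root number}
The sign $(-1)^{d^-(V)}$ in \eqref{eq:Wp} cancels against $W_\infty(V)$. Proposition \ref{prop:p} therefore gives
\[
W_p(V)W_\infty(V)=(-1)^{d_p+h^0(\Q_p,\bT^-)}\,(\det\bT^+)(-1).
\]
Together with Proposition \ref{prop:l}, this yields
\begin{equation}\label{eq:W}
W(V)=(-1)^{\sum_{\ell\in\Sigma}d_\ell\,+\,h^0(\Q_p,\bT^-)}\cdot(\det\bT^+)(-1)\cdot\prod_{\ell\in\Sigma\setminus\{p\}}\varepsilon_\ell(\bT).
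\end{equation}

\section{Selmer groups}\label{s:selmer}

This section follows Mazur--Rubin \cite[Theorem 1.4 and Proposition 2.1]{MR}; the proof of the lemma is that of \cite[\S3]{KMR}. Given subspaces $\fX_\ell\subset H^1(\Q_\ell,\bT)$ for $\ell\in\Sigma$, let $S_\fX$ be the preimage of $\fX=\bigoplus_\ell\fX_\ell$ in $H^1(G_\Sigma,\bT)$. Thus $S_\fS=S_\str(\bT,\bT^+)$.

\begin{lemma}\label{lem:MR}
If all $\fX_\ell$ and $\fY_\ell$ are Lagrangian, then $\dim S_\fX-\dim S_\fY\equiv\sum_{\ell\in\Sigma}d(\fX_\ell,\fY_\ell)\pmod2$.
\end{lemma}

\begin{proof}
Let $\fZ$ be the Lagrangian subspace in (PT). Both Selmer groups contain the kernel of localization, so the left side equals $\dim(\fZ\cap\fX)-\dim(\fZ\cap\fY)=d(\fZ,\fY)-d(\fZ,\fX)$. Now apply \eqref{eq:three}.
\end{proof}

\begin{proposition}\label{prop:sel}
We have $r(V)\equiv\dim S_\str(\bT,\bT^+)+h^0(\Q,\bT)+\sum_{\ell\in\Sigma}d_\ell\pmod 2$.
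\end{proposition}

\begin{proof}
Multiplication by $\pi$ on $A$ and the first assertion of Lemma \ref{lem:lag} give an exact sequence
\[
0\lra H^0(\Q,A)/\pi\lra S_\fF\lra S_\BK(A/\Q)[\pi]\lra0 .
\]
Since $H^0(\Q,A)$ is finite, the first term has dimension $\dim H^0(\Q,A)[\pi]=h^0(\Q,\bT)$. The last term has dimension $r(V)+\dim B[\pi]$, where $B$ is the finite module in (Fl). By Lemma \ref{lem:det} with $R=0$, the number $\dim B[\pi]$ is even. Hence $r(V)\equiv\dim S_\fF+h^0(\Q,\bT)\pmod 2$. Apply Lemma \ref{lem:MR} to $\fF$ and $\fS$.
\end{proof}

\section{Relative $p$-parity conjecture}\label{s:rel}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Multiply \eqref{eq:W} by $(-1)^{r(V)}$ and use Proposition \ref{prop:sel}. The terms $d_\ell$ cancel, and what remains is \eqref{eq:kappa} with $X=\bT^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The given isomorphism carries $\bT_1^+$ onto $\bT_2^+$. Since \eqref{eq:kappa} does not involve the pairing, $\kappa(\bT_1,\bT_1^+)=\kappa(\bT_2,\bT_2^+)$. By Theorem \ref{thm:formula}, the signs $W(V_1)(-1)^{r(V_1)}$ and $W(V_2)(-1)^{r(V_2)}$ agree in $\bar\ff$. As $p$ is odd, they are equal.
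\end{proof}

This completes the proof of the theorem of Garai--Jha--Shekhar. It remains to remove their hypothesis (2).

\subsection{Independence of the filtration}

\begin{proposition}\label{prop:indep}
If $X,Y\subset\bT$ are $G_{\Q_p}$-stable and Lagrangian for $\langle\ ,\ \rangle$, then $\kappa(\bT,X)=\kappa(\bT,Y)$.
\end{proposition}

\begin{proof}
We work at $p$, in the notation of \eqref{eq:two} with $M=\bT$. The pairing identifies $Y'$ with $(X')^*(1)$. Put $e=\dim X'$. The cyclotomic character takes the value $-1$ at $-1\in\Q_p^\times$, so
\begin{equation}\label{eq:dets}
(\det X)(-1)\,(\det Y)(-1)=(\det X')(-1)\,(\det Y')(-1)=(-1)^e.
\end{equation}

Let $\fX_p$ and $\fY_p$ be the images of $H^1(X)$ and $H^1(Y)$ in $H^1(\bT)$. They are the conditions at $p$ defining $S_\str(\bT,X)$ and $S_\str(\bT,Y)$, and they are Lagrangian as in Lemma \ref{lem:lag}. The number $d(\fX_p,\fY_p)$ is the rank of the composite
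\[
H^1(X)\lra H^1(X')\lra H^1(\bT/Y).
\]
The second map has kernel $\im\alpha$. The first is dual to $H^1(Y')\to H^1(\bT/X)$, so it has image $(\im\beta)^\perp$. Let $\rho$ be the rank of the cup product on $\im\alpha\times\im\beta$; it is even by Lemma \ref{lem:skew}. Then
\[
d(\fX_p,\fY_p)=\bigl(h^1(X')-\rk\beta\bigr)-\bigl(\rk\alpha-\rho\bigr).
\]
The Euler characteristic formula and duality give $h^1(X')=e+h^0(X')+h^0(Y')$. From \eqref{eq:two},
\[
\rk\alpha=h^0(Q)+h^0(X')-h^0(\bT/Y),\qquad \rk\beta=h^0(Q)+h^0(Y')-h^0(\bT/X).
\]
Substituting, and using Lemma \ref{lem:MR}, we obtain
\[
\dim S_\str(\bT,X)-\dim S_\str(\bT,Y)\equiv d(\fX_p,\fY_p)\equiv e+h^0(\bT/X)+h^0(\bT/Y)\pmod2 .
\]
Together with \eqref{eq:dets} and \eqref{eq:kappa}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We use a standard square root argument, which is also recalled in \cite[\S4.5]{GJS}. Identify $\bT_1$ and $\bT_2$ with one module $\bT$ carrying two pairings. Then $\langle x,y\rangle_2=\langle ux,y\rangle_1$ for a $G_\Q$-automorphism $u$. It is self-adjoint for $\langle\ ,\ \rangle_1$, because both pairings are alternating.

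Replacing $\FF$ by a finite unramified extension changes neither root numbers nor Selmer ranks. So we may assume that the eigenvalues of $u$ are squares in $\ff$. By Hensel's lemma in the local factors of $\ff[u]$, there is $s\in\ff[u]$ with $s^2=u$. Then $s$ is a self-adjoint $G_\Q$-automorphism, and $\langle x,y\rangle_2=\langle sx,sy\rangle_1$. Thus $s\bT_2^+$ is $G_{\Q_p}$-stable and Lagrangian for $\langle\ ,\ \rangle_1$. By Proposition \ref{prop:indep},
\[
\kappa(\bT,\bT_2^+)=\kappa(\bT,s\bT_2^+)=\kappa(\bT,\bT_1^+).
\]
Now apply Theorem \ref{thm:formula} to $V_1$ and $V_2$.
\end{proof}

\section{Cases of the $p$-parity conjecture}\label{s:app}

\begin{proof}[Proof of Corollary \ref{cor}]
The lattice $\bigoplus_iT_pE_i\otimes_{\Z_p}\OO$, with the sum of the Weil pairings, defines a representation $V'$ satisfying (Pan). Conjecture \ref{conj}(a) holds for every elliptic curve over $\Q$ \cite[Theorem 1.4]{DD}, hence for $V'$. Apply Theorem \ref{thm:strong} to $V$ and $V'$.
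\end{proof}

\subsection{A numerical example}
We check Theorem \ref{thm:formula} for $E=X_0(11)$, $p=5$ and $T=T_5E$. This lattice has $\mu=1$ (see \cite{Gr1}), so it fails hypothesis (1). Here $\bT\cong\mu_5\oplus\Z/5\Z$ and $\bT^+=\mu_5$; take $\Sigma=\{5,11\}$.

The summand $\mu_5$ contributes to $S_\str(\bT,\bT^+)$ the line spanned by the class of $5$ in $\Q^\times/(\Q^\times)^5$. The summand $\Z/5\Z$ contributes nothing, since $\Q$ has no nontrivial unramified extension. We have $h^0(\Q,\bT)=h^0(\Q_5,\bT^-)=1$ and $(\det\bT^+)(-1)=-1$. Also $\varepsilon_{11}(\bT)=1$, because $\bT$ is unramified at $11$. Hence
\[
\kappa(\bT,\bT^+)=(-1)^{1+1+1}\cdot(-1)\cdot1=1,
\]
in agreement with $W(V_5E)=1$ and $r(V_5E)=0$.

\end{document}
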